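\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Sharp heat smoothing]{Sharp heat smoothing under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the heat flow contracts the $L^p$ norm, $p>2$, of
functions orthogonal to the first $k$ eigenfunctions of a compact weighted
manifold with nonnegative Ricci curvature and convex boundary. The rate is at
least
$\bigl(\frac{\pi^2(p-1)}{(p-2)^2}-o(1)\bigr)\lambda_k/\log^2k$
as $k\to\infty$, uniformly in the manifold and its dimension. Convex bodies show
that both the logarithm and the constant are optimal. A sharp $L^p$ Poincar\'e
inequality for the higher eigenvalues follows.
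\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a compact connected Riemannian manifold whose boundary is empty or
convex, or a convex body in $\R^n$. Let $d\mu=e^{-V}d\mathrm{vol}$ be a
probability measure with $V$ smooth and
\begin{equation}\label{ric}
\mathrm{Ric}+\nabla^2V\ge0.
\end{equation}
The operator $L=-\Delta+\langle\nabla V,\nabla\,\cdot\,\rangle$, with the Neumann
condition, has eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ and orthonormal
eigenfunctions $\phi_0,\phi_1,\dots$. Its $k$-th \emph{tail space} $T_k$, $k\ge1$,
consists of the real functions orthogonal to $\phi_0,\dots,\phi_{k-1}$. On $T_k$
the semigroup $P_t=e^{-tL}$ contracts the $L^2$ norm at the rate $\lambda_k$. The
heat smoothing problem asks for the rate in $L^p$, uniformly in the dimension.

Put $m=k+2$ in general, and $m=\min\{k,n\}+2$ if $V$ is constant.

\begin{theorem}\label{main}
For $2<p<\infty$ there is a constant $C_p$, depending only on $p$, such that every
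bounded $f\in T_k\cap W^{1,2}$ satisfies
\begin{equation*}
\lambda_k\int_M|f|^p\,d\mu\le\Gamma^2\int_M|f|^{p-2}|\nabla f|^2\,d\mu,
\qquad
\Gamma=\frac{p-2}{\pi}\log m+C_p\sqrt{\log m}.
\end{equation*}
\end{theorem}

The estimate involves neither the diameter nor an upper curvature bound. Its
leading term is exact, in $k$ as well as in $n$.

\begin{theorem}\label{sharp}
For $2<p<\infty$ there are convex bodies $\Omega_n\subset\R^n$, with the uniform
measure, and smooth functions $0\ne f_n\in T_n$ such that, as $n\to\infty$,
\begin{equation*}
\sqrt{\lambda_n(\Omega_n)}\,\|f_n\|_p\ge
\Bigl(\frac{p-2}{\pi}-o(1)\Bigr)(\log n)\,\|\nabla f_n\|_p .
\end{equation*}
\end{theorem}

Together the two theorems solve the problem for this class of spaces when $p>2$.

\begin{corollary}\label{cor}
Let $2<p<\infty$ and $f\in T_k\cap L^p$. Then

\noindent (1) $\|P_tf\|_p\le e^{-(p-1)\lambda_kt/\Gamma^2}\|f\|_p$ for all $t\ge0$;

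\noindent (2) $\sqrt{\lambda_k}\,\|f\|_p\le\Gamma\|\nabla f\|_p$ if $f$ is Lipschitz.

\noindent In neither inequality can the coefficient $\frac{p-2}{\pi}$ in $\Gamma$
be lowered.
\end{corollary}

The problem originates with Mendel and Naor \cite{MN}, who conjectured that on the
discrete cube the $L^p$ rate is comparable to the $L^2$ rate. Eskenazis and
Ivanisvili \cite{EI} obtained such a bound with a power loss. A recent preprint
\cite{X} disproves the conjecture for $1<p<2$, and its references include recent
work on the cube and on Gauss space for $p\ge2$. We treat the Riemannian form of
the question. By Theorem \ref{sharp}, the two rates are not comparable on convex
bodies for any $p>2$.

For $k=1$ there is no loss. Cattiaux, Guillin and Roberto \cite{CGR} and Heilman,
Mossel and Oleszkiewicz \cite{HMO} proved the rate $c_p\lambda_1$ without any
curvature assumption. E.~Milman \cite{M} showed that under \eqref{ric} all $L^p$
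Poincar\'e constants are equivalent. Combined with Liu's inequality
$\lambda_k\le Ck^2\lambda_1$ \cite{Liu}, these results give Corollary \ref{cor}
with $C_pk$ in place of $\Gamma$. We know of no better dimension-free bound in this
generality. For constant $V$, reverse Bernstein inequalities with constants
independent of $k$ come from heat kernel methods, see Imekraz and Ouhabaz
\cite{IO}. Those constants depend on $n$ through the Gaussian bounds and the
doubling constant.

Our proof observes the wave equation through a weight adapted to $f$. The use of
finite propagation speed for functions of the Laplacian goes back to Cheeger,
Gromov and Taylor \cite{CGT}. The logarithm has the same origin as the one in
Beurling's theorem on spectral gaps \cite{K} and in the Markov inequality of Nevai
and Totik for the weight $e^{-|x|}$ \cite{NT}.

The examples reduce to an ordinary differential equation and show where the
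constant comes from, so we present them first, in section 2. The general estimate
is proved in section 3.

Two questions are left open. Our results do not decide the conjecture on the
discrete cube for $p>2$. Also, our examples have boundary, and we do not know
whether the logarithm is needed for closed manifolds.

\section{Analysis of truncated cones}

Throughout the paper $\theta=\frac12-\frac1p\in(0,\frac12)$. In this section we fix
$0<h_0<\theta$ and, for large $n$, set
\begin{equation*}
\Lambda=\frac{2h_0}{\pi}\log n,\qquad R=\frac{\pi n}{\Lambda},\qquad
r(y)=1+\frac{y}{n-1},\qquad J=r^{n-1}.
\end{equation*}
Then $J\le e^y$, and $b=J'/J=1/r$ tends to $1$ uniformly on $[0,R]$. Let
$0=\nu_0<\nu_1<\cdots$ be the Neumann eigenvalues of $-u''-bu'$ on $[0,R]$, with
eigenfunctions $u_j$. Norms on the interval refer to the measure $J\,dy$. Constants
may depend on $p$ and $h_0$, but not on $n$.

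\begin{lemma}\label{oned}
We have $\nu_n\ge\Lambda^2$. Moreover, some real linear combination $f\ne0$ of the
$u_j$ with $n\le j\le n+R$ satisfies
\begin{equation*}
\|f'\|_p\le\bigl(\tfrac12-h_0+o(1)\bigr)\|f\|_p .
\end{equation*}
\end{lemma}

\begin{proof}
The substitution $z=J^{1/2}u'$ identifies $\nu_j$, $j\ge1$, with the $j$-th
Dirichlet eigenvalue of $-z''+qz$, where $q=b^2/4-b'/2\in[0,\frac12]$. Hence
\begin{equation*}
0\le\nu_j-(\pi j/R)^2\le\tfrac12 .
\end{equation*}
This proves the first claim. It also shows that the numbers
$\zeta_j=\sqrt{\nu_j-1/4}$, $n\le j\le n+R$, lie in $(0,\Lambda+5]$. They are
distinct, and there are at least $R$ of them.

For $\zeta\in\mathbb C$ let $w_\zeta$ solve
\begin{equation*}
w''+bw'+(\zeta^2+\tfrac14)w=0,\qquad w(0)=1,\quad w'(0)=0.
\end{equation*}
It is entire in $\zeta$, and $w_{\zeta_j}$ is a multiple of $u_j$. The function
$F=e^{y/2}w_\zeta$ satisfies
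\begin{equation}\label{duhamel}
F(y)=\cos\zeta y+\frac{\sin\zeta y}{2\zeta}
+\int_0^y\frac{\sin\zeta(y-s)}{\zeta}\,(1-b)\bigl(F'-\tfrac12F\bigr)(s)\,ds .
\end{equation}
Choose $h_0<h_1<h_2<\theta$. In the strip $S=\{|\mathrm{Im}\,\zeta|<h_1\}$ we have
$|\cos\zeta y|,|\sin\zeta y|\le e^{h_1y}$ and
$|\zeta^{-1}\sin\zeta y|\le ye^{h_1y}$. By \eqref{duhamel} and its derivative, the
quantity $Y=\max_{[0,R]}e^{-h_2y}(|F|+|F'|)$ obeys
\begin{equation*}
Y\le C(1+|\zeta|)+CY\max|1-b|.
\end{equation*}
For large $n$ the last term can be absorbed, and so
\begin{equation}\label{dom}
|w_\zeta(y)|+|w_\zeta'(y)|\le C(1+|\zeta|)e^{(h_2-1/2)y},\qquad\zeta\in S.
\end{equation}
Since $p(h_2-\frac12)+1<0$, it follows that
$\|w_\zeta\|_{W^{1,p}}\le C(1+|\zeta|)$ on $S$.

Let $\ell$ be a linear functional of norm one on complex $W^{1,p}$ which
annihilates $u_j$ for $n\le j\le n+R$. Then $\ell(w_\zeta)/(\zeta+i)$ is holomorphic
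and bounded by $C$ on $S$, and vanishes at each $\zeta_j$. The map
$\zeta\mapsto\tanh(\pi\zeta/4h_1)$ takes $S$ onto the unit disc. It sends $ih_0$ to
a point $z_*$ independent of $n$, and $\zeta_j$ to a real point $z_j$ with
$1-z_j^2\ge e^{-\pi\zeta_j/2h_1}\ge cn^{-h_0/h_1}$. Thus
\begin{equation*}
1-\Bigl|\frac{z_*-z_j}{1-z_jz_*}\Bigr|^2
=\frac{(1-|z_*|^2)(1-z_j^2)}{|1-z_jz_*|^2}\ge cn^{-h_0/h_1}.
\end{equation*}
Dividing by the Blaschke product with zeros $z_j$, we obtain
\begin{equation*}
|\ell(w_{ih_0})|\le C\exp\bigl(-cRn^{-h_0/h_1}\bigr)=o(1).
\end{equation*}
By the Hahn--Banach theorem, some combination $f$ of these $u_j$ satisfies
$\|f-w_{ih_0}\|_{W^{1,p}}=o(1)$. We may replace $f$ by its real part.

By \eqref{duhamel}, $w_{ih_0}$ converges locally in $C^1$ to
\begin{equation*}
w_*(y)=\Bigl(\frac1{4h_0}+\frac12\Bigr)e^{-(1/2-h_0)y}
-\Bigl(\frac1{4h_0}-\frac12\Bigr)e^{-(1/2+h_0)y},
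\end{equation*}
for which $0\le-w_*'\le(\frac12-h_0)w_*$. By \eqref{dom} and dominated convergence,
$\|f\|_p$ and $\|f'\|_p$ tend to the norms of $w_*$ and $w_*'$ in
$L^p([0,\infty),e^ydy)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Keep $n$ fixed and consider the convex bodies
\begin{equation*}
\Omega^\delta=\{(y,z)\in[0,R]\times\R^{n-1}:\ |z|\le\delta r(y)\}.
\end{equation*}
We let $\delta\to0$, as is standard for thin domains \cite{HR}. In the coordinates
$z=\delta r(y)x$, $|x|\le1$, the uniform probability measure is a fixed multiple of
$J\,dy\,dx$, and
\begin{equation*}
|\nabla\phi|^2=\Bigl|\partial_y\phi-\frac{r'}r\,x\cdot\nabla_x\phi\Bigr|^2
+(\delta r)^{-2}|\nabla_x\phi|^2 .
\end{equation*}
Testing with functions of $y$ gives $\lambda_j(\Omega^\delta)\le\nu_j$. So the
eigenfunctions $\phi_0^\delta,\dots,\phi_n^\delta$ are bounded in $W^{1,2}$ of the
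fixed cylinder, and $\nabla_x\phi_j^\delta\to0$ in $L^2$. Along a subsequence they
converge in $L^2$ to orthonormal functions of $y$. By the weak form of the equation,
the $j$-th limit is an eigenfunction on the interval with eigenvalue
$\lim\lambda_j(\Omega^\delta)\le\nu_j$. Induction on $j$ shows that it is a multiple
of $u_j$, and that $\lambda_j(\Omega^\delta)\to\nu_j$.

Take $f$ from Lemma \ref{oned}. The matrix
$(\langle u_i,\phi_j^\delta\rangle)_{i,j<n}$ tends to an invertible one, while
$\langle f,\phi_j^\delta\rangle\to0$ for $j<n$. Hence there are $c_i^\delta\to0$
such that $f^\delta=f-\sum_{i<n}c_i^\delta u_i$ belongs to $T_n$ on $\Omega^\delta$.
For suitably small $\delta=\delta(n)$ we get
\begin{equation*}
\frac{\sqrt{\lambda_n(\Omega^\delta)}\,\|f^\delta\|_p}{\|\nabla f^\delta\|_p}
\ge\Bigl(\frac{2h_0}{\pi(\frac12-h_0)}-o(1)\Bigr)\log n .
\end{equation*}
As $h_0\uparrow\theta$ the coefficient tends to $(p-2)/\pi$. A diagonal choice of
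$h_0$ completes the proof.
\end{proof}

\section{Decay estimate for tail spaces}

We return to a general $M$ satisfying \eqref{ric}. Integrals are taken with respect
to $\mu$, and $\E(g,h)=\int\langle\nabla g,\nabla h\rangle$, $\E(g)=\E(g,g)$. The
heat kernel $p_s(x,y)$ is continuous, and the spectral theorem gives
\begin{equation}\label{jump}
\iint\bigl(g(x)-g(y)\bigr)^2p_s(x,y)=2\langle g-P_sg,g\rangle\le2s\,\E(g).
\end{equation}
For a compact set $Z$, let $Z_t$ be its closed $t$-neighborhood. Now $C$ denotes
absolute constants, and $C_p,c_p$ positive constants depending only on $p$.

We use four known facts.

\smallskip
\noindent (F1) The measures $p_s(x,\cdot)\mu$ and $p_s(y,\cdot)\mu$ have a coupling
supported on pairs at distance at most $d(x,y)$ \cite{RS,Sa}.

\noindent (F2) For $w\in L^2$, $(P_sw(x))^2\le e^{d(x,y)^2/2s}P_s(w^2)(y)$. This is
Wang's Harnack inequality \cite{W,Li}.

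\noindent (F3) For $g\in L^2$ and $t\ge0$,
$\int_Z|\cos(t\sqrt L)g|^2\le\int_{Z_t}g^2$. Indeed, $\cos(t\sqrt L)$ is a
self-adjoint contraction with propagation speed one \cite{CGT,Si}.

\noindent (F4) $\|LP_sg\|_p\le C_ps^{-1}\|g\|_p$, as for every symmetric Markov
semigroup \cite[Ch.~III]{St}.
\smallskip

\noindent The papers \cite{Sa,Li} prove (F1) and (F2) on all
$\mathrm{RCD}(0,\infty)$ spaces, which include ours.

The first lemma shows that a function of low energy cannot live on a set whose
measure is exponentially small in $k$.

\begin{lemma}\label{small}
If $0\le g\in W^{1,2}$ and $\mu(g>0)\le4^{-16k}$, then
$\lambda_k\|g\|_2^2\le24\,\E(g)$.
\end{lemma}

\begin{proof}
Let $s=3/\lambda_k$. We claim that
\begin{equation}\label{sse}
\langle P_s1_A,1_A\rangle\le\tfrac12\mu(A)\qquad\text{whenever }\mu(A)\le4^{-16k}.
\end{equation}
Suppose that $A$ violates this. Since $P_s$ is compact, the functional
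$\langle P_sh,h\rangle-\frac12\int h$ attains its maximum over $0\le h\le1_A$. The
maximum is positive, so the maximizer $h$ is nonzero. Comparison with
$(1-\varepsilon1_B)h$, for arbitrary measurable $B$, shows that $P_sh\ge\frac14$
almost everywhere on $\{h>0\}$. The compact set $Z=\{P_sh\ge\frac14\}$ therefore
satisfies
\begin{equation*}
0<\mu(Z)\le4\mu(A)\le4^{-15k},\qquad P_s1_Z\ge\tfrac14\ \text{ on }Z.
\end{equation*}
By (F1), $P_s1_{Z_t}\ge\frac14$ on $Z_t$ for every $t\ge0$.

The function $t\mapsto\mu(Z_t)$ is continuous, because the positive level sets of a
distance function are null. For $1\le j\le15k$ choose $t_j$ with
$\mu(Z_{t_j})=4^{-j}$, and put $e_j=2^j1_{Z_{t_j}}$. Then
$\langle e_i,e_j\rangle=2^{-|i-j|}$. This Gram matrix has norm at most $3$, so
$\sum_j\langle e_j,\phi\rangle^2\le3$ for every unit vector $\phi$. Summing over
$\phi_0,\dots,\phi_{k-1}$, and using $P_s\le e^{-3}$ on $T_k$, we find
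\begin{equation*}
\frac{15k}4\le\sum_{j=1}^{15k}\langle P_se_j,e_j\rangle\le3k+15ke^{-3}.
\end{equation*}
As $e^{-3}<1/20$, this is impossible, and \eqref{sse} is proved.

We may rewrite \eqref{sse} as $\mu(A)\le\iint|1_A(x)-1_A(y)|p_s(x,y)$. Integrate
this over the superlevel sets of $g^2$. The Cauchy--Schwarz inequality and
\eqref{jump} give
\begin{equation*}
\|g\|_2^2\le\iint|g^2(x)-g^2(y)|\,p_s(x,y)\le2\|g\|_2\sqrt{2s\,\E(g)} .
\end{equation*}
This is the assertion.
\end{proof}

Next we construct the weight. For an upper semicontinuous function $\eta\ge0$ put
$\eta_t(y)=\max_{d(x,y)\le t}\eta(x)$, so that $\{\eta_t\ge c\}=\{\eta\ge c\}_t$.

\begin{lemma}\label{weight}
Let $0\le v\in W^{1,2}$ with $\|v\|_2=1$. Let $0<\varepsilon\le1$ and $\beta>0$
satisfy
\begin{equation*}
4(1+\varepsilon)^2\E(v)\le\beta^2\le\lambda_k/24 .
\end{equation*}
Then there is a bounded upper semicontinuous function $\eta\ge0$, with $\eta\le v^2$
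almost everywhere, such that $a=\int\eta\ge\varepsilon/8$ and
\begin{equation*}
\int\eta_t\le4a\min\bigl\{e^{\beta t},\,(2+\beta t)^{32m}\bigr\}
\qquad\text{for all }t\ge0.
\end{equation*}
\end{lemma}

\begin{proof}
Put $B=\beta^2/4$. By the Rellich theorem, $I(w)=\E(w)-B\|w\|_2^2$ has a minimizer
$w$ subject to $0\le w\le v$. From $I(w)\le I(v)<0$ we get
\begin{equation}\label{mass}
\E(w)\le B\|w\|_2^2,\qquad
\|w\|_2^2\ge1-(1+\varepsilon)^{-2}\ge\varepsilon/2 .
\end{equation}
For $0\le\varphi\in W^{1,2}$ and $\delta>0$ the function $(w-\delta\varphi)_+$ is
admissible. Its square is at least $w^2-2\delta w\varphi$, so
\begin{equation*}
0\le I\bigl((w-\delta\varphi)_+\bigr)-I(w)
\le-2\delta\bigl(\E(w,\varphi)-B\langle w,\varphi\rangle\bigr)+\delta^2\E(\varphi).
\end{equation*}
Hence $\E(w,\varphi)\le B\langle w,\varphi\rangle$. Applying this to $P_s\varphi$
shows that the continuous functions $e^{Bs}P_sw$ are nondecreasing in $s$. Their
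infimum over $s>0$ is an upper semicontinuous representative of $w$, which we use
from now on.

Let $D=4^{16k}\|w\|_2^2$ and $\eta=\min\{w^2,D\}$. By Chebyshev's inequality, Lemma
\ref{small} applies to $g=(w-\sqrt D)_+$. With \eqref{mass} it gives
\begin{equation*}
\|g\|_2^2\le\frac{24B}{\lambda_k}\|w\|_2^2\le\frac14\|w\|_2^2 .
\end{equation*}
Since $w=\sqrt\eta+g$, we conclude that $a\ge\|w\|_2^2/4\ge\varepsilon/8$.

Let $t>0$, $d(x,y)\le t$ and $s=t/\beta$. By (F2),
\begin{equation*}
\eta(x)\le e^{2Bs}(P_sw(x))^2\le e^{2Bs+t^2/2s}P_s(w^2)(y)=e^{\beta t}P_s(w^2)(y).
\end{equation*}
Thus $\int\eta_t\le4ae^{\beta t}$. Also $\int\eta_t\le D\le4a\,2^{32k}$. This proves
the lemma when $m=k+2$.

Suppose finally that $V$ is constant. In a compact set $Z$ choose a maximal
$2/\beta$-separated subset. The open balls of radius $1/\beta$ about its points are
disjoint and lie in $Z_{1/\beta}$. The concentric balls of radius $2/\beta+t$ cover
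$Z_t$. The Bishop--Gromov theorem therefore gives
$\mu(Z_t)\le(2+\beta t)^n\mu(Z_{1/\beta})$. Integrating over the superlevel sets of
$\eta$, we obtain
\begin{equation*}
\int\eta_t\le(2+\beta t)^n\int\eta_{1/\beta}\le4a(2+\beta t)^{n+2}.\qedhere
\end{equation*}
\end{proof}

We also need a quantitative gap theorem on the line. For $m\ge3$ set
\begin{equation*}
\omega(t)=\min\{|t|,\ 64m\log(2+|t|)\}.
\end{equation*}

\begin{lemma}\label{gap}
There is an absolute constant $\delta_0>0$ with the following property. Let
$U(t)=\sum_ic_i\cos\xi_it$, where $\sum|c_i|<\infty$ and all $\xi_i\ge\Lambda>0$.
If $U(0)>0$, $A\ge0$ and
\begin{equation*}
|U(t)-U(0)|\le(\delta_0+A^2t^2)\,e^{\omega(t)}\,U(0)\qquad\text{for all }t,
\end{equation*}
then $\Lambda\le\frac2\pi\log(m\log m)+C(1+A)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the probability density on $\R$ proportional to
$\exp(-\cosh\frac{\pi\xi}2)$. If $|t|\ge1$ and $|y|=1-1/|t|$, then
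\begin{equation*}
\mathrm{Re}\cosh\frac{\pi(\xi+iy)}2=\cosh\frac{\pi\xi}2\,\sin\frac{\pi}{2|t|}
\ge\frac{|\xi|}{|t|}.
\end{equation*}
Shifting the contour gives
$|\int\kappa(\xi)e^{it\xi}d\xi|\le C(1+|t|)e^{-|t|}$ for all real $t$.

Put $N=128m\log(128m)+2$. By the concavity of the logarithm,
\begin{equation*}
\omega(t)\le128m\log\bigl(2+\sqrt{|t|}\bigr)\le N+\sqrt{|t|}.
\end{equation*}
Let $\sigma=\frac2\pi\log(2N)$. The mass of $\kappa$ outside $[-\sigma,\sigma]$ is
at most $Ce^{-N}$, and is less than $\frac14$. So
$h(t)=\int_{-\sigma}^\sigma\kappa(\xi)\cos t\xi\,d\xi$ satisfies
\begin{equation*}
h(0)\ge\tfrac34,\qquad|h'|\le C,\qquad|h(t)|e^{\omega(t)}\le Ce^{\sqrt{|t|}} .
\end{equation*}

Following Ingham \cite{I}, let $\rho$ be the probability density proportional to
$\prod_{j\ge1}\bigl(\frac{\sin a_jt}{a_jt}\bigr)^2$, where $a_j=j^{-3/2}/6$. Its
Fourier transform is supported in $[-1,1]$, since $2\sum a_j<1$. Counting the
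factors with $a_j|t|\ge e$ shows that $\rho(t)\le Ce^{-2\sqrt{|t|}}$.

For $T\ge1$ put $\varphi(t)=Th(t)\rho(Tt)$. Then, for an absolute constant
$C_1\ge1$,
\begin{equation*}
\int\varphi\,dt\ge\frac34-\frac{C_1}T,\qquad
\int(\delta_0+A^2t^2)e^{\omega}|\varphi|\,dt\le
C_1\Bigl(\delta_0+\frac{A^2}{T^2}\Bigr).
\end{equation*}
Choose $\delta_0=1/(4C_1)$ and $T=4C_1(1+A)$. The hypothesis on $U$ gives
$\int\varphi U\,dt>0$. But the Fourier transform of $\varphi$ vanishes outside
$[-\sigma-T,\sigma+T]$. Therefore $\Lambda\le\sigma+T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize $\|f\|_p=1$, and put
\begin{equation*}
b=\Bigl(\int|f|^{p-2}|\nabla f|^2\Bigr)^{1/2},\qquad
F=|f|^{p/2}\,\mathrm{sgn}f .
\end{equation*}
Then $\E(F)=p^2b^2/4$, and $b>0$ because $f$ is not constant. We have to show that
$\sqrt{\lambda_k}\le\Gamma b$. Set
\begin{equation*}
\varepsilon=(\log m)^{-1/2},\qquad\beta=(1+\varepsilon)pb,\qquad
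\gamma=\theta\beta=(1+\varepsilon)\frac{p-2}2\,b .
\end{equation*}
If $\lambda_k<24\beta^2$, then $\sqrt{\lambda_k}\le10pb$ and we are done. Otherwise
Lemma \ref{weight} applies to $v=|F|$. It gives a weight $\eta\le|f|^p$ of mass
$a\ge\varepsilon/8$. Since $\theta\log(2+s/\theta)\le2\log(2+s)$ for $s\ge0$,
\begin{equation}\label{growth}
\Bigl(\int\eta_t\Bigr)^\theta\le2a^\theta e^{\omega(\gamma t)},\qquad t\ge0.
\end{equation}

For $g\in L^p$ define the even function
\begin{equation*}
U_g(t)=\int\eta^{2\theta}f\,\cos(t\sqrt L)g,
\end{equation*}
and write $U=U_f$. As $f\in T_k$, we have
$U(t)=\sum_{i\ge k}c_i\cos(t\sqrt{\lambda_i})$ with $\sum|c_i|<\infty$. Moreover,
$U(0)=\int\eta^{2\theta}f^2\ge\int\eta=a$.

Integrating (F3) over the superlevel sets of $\eta^{2\theta}$ and using H\"older's
inequality, we get for $t\ge0$
\begin{equation*}
\int\eta^{2\theta}|\cos(t\sqrt L)g|^2\le\int\eta_t^{2\theta}g^2
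\le\Bigl(\int\eta_t\Bigr)^{2\theta}\|g\|_p^2 .
\end{equation*}
By the Cauchy--Schwarz inequality, \eqref{growth} and $U(0)\ge a\ge\varepsilon/8$,
\begin{equation}\label{Ug}
|U_g(t)|\le2a^\theta U(0)^{1/2}e^{\omega(\gamma t)}\|g\|_p
\le6\varepsilon^{-1/p}\,U(0)\,e^{\omega(\gamma t)}\|g\|_p .
\end{equation}

We have $|f(x)-f(y)|^p\le2^{p-2}|F(x)-F(y)|^2$. Hence Jensen's inequality and
\eqref{jump} give, for every $s>0$,
\begin{equation}\label{stable}
\|f-P_sf\|_p^p\le2^{p-3}p^2sb^2 .
\end{equation}
Take $g=P_sf$ in the identity
\begin{equation*}
U(t)-U(0)=U_{f-g}(t)-U_{f-g}(0)-\int_0^t(t-\tau)\,U_{Lg}(\tau)\,d\tau .
\end{equation*}
By \eqref{Ug}, \eqref{stable} and (F4),
\begin{equation*}
|U(t)-U(0)|\le C_p\varepsilon^{-1/p}\Bigl((sb^2)^{1/p}+\frac{t^2}s\Bigr)
e^{\omega(\gamma t)}U(0).
\end{equation*}
The choice $s=c_p\varepsilon/b^2$, with $c_p$ small, turns this into
\begin{equation*}
|U(t)-U(0)|\le\bigl(\delta_0+C_p\varepsilon^{-2}b^2t^2\bigr)e^{\omega(\gamma t)}U(0).
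\end{equation*}
So Lemma \ref{gap} applies to $t\mapsto U(t/\gamma)$, with
$\Lambda=\sqrt{\lambda_k}/\gamma$ and $A=C_pb/(\varepsilon\gamma)$. It yields
\begin{equation*}
\frac{\sqrt{\lambda_k}}b\le(1+\varepsilon)\frac{p-2}\pi\log(m\log m)
+\frac{C_p}\varepsilon\le\frac{p-2}\pi\log m+C_p\sqrt{\log m}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $t>0$ the function $u=P_tf$ is bounded and lies in $T_k\cap W^{1,2}$. By Theorem
\ref{main},
\begin{equation*}
\frac d{dt}\|u\|_p^p=-p(p-1)\int|u|^{p-2}|\nabla u|^2
\le-p(p-1)\frac{\lambda_k}{\Gamma^2}\|u\|_p^p ,
\end{equation*}
which proves (1). Part (2) follows from Theorem \ref{main} and
\begin{equation}\label{holder}
\int|f|^{p-2}|\nabla f|^2\le\|f\|_p^{p-2}\|\nabla f\|_p^2 .
\end{equation}

Theorem \ref{sharp} shows that (2) is optimal. For (1), suppose that a Lipschitz
function $f$ with $\|f\|_p=1$ satisfies $\|P_tf\|_p\le e^{-\alpha t}$ for all
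$t\ge0$. Then, as $t\to0$,
\begin{equation*}
e^{-\alpha t}\ge\langle P_tf,|f|^{p-2}f\rangle
=1-t(p-1)\int|f|^{p-2}|\nabla f|^2+o(t).
\end{equation*}
By \eqref{holder}, $\alpha\le(p-1)\|\nabla f\|_p^2$, and Theorem \ref{sharp} applies
again.
\end{proof}

We close by noting that a prefactor in (1) would not remove the logarithm. By
\eqref{stable} and \eqref{holder}, the functions of Theorem \ref{sharp} satisfy
$\|P_tf_n\|_p\ge\frac12\|f_n\|_p$ whenever $n$ is large and
$t\le c_p(\log n)^2/\lambda_n$.

\end{document}
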